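# Convergence to the minimal propagating terrace from general initial data in periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducrot, Giletti and Matano proved that the solution of a spatially periodic equation $u_t=u_{xx}+f(x,u)$ with Heaviside initial datum converges to a minimal propagating terrace. They expected the same for compactly supported data. We prove this for every invading solution with such data, under their hypothesis alone. Steady states may be degenerate or infinite in number, and several fronts may have the same speed. Each front stays at a bounded distance from the corresponding front of the Heaviside solution, and these distances converge when the speeds are distinct. We also treat exponentially decaying data, with a sharp threshold for the decay rate. The main tool is a Liouville theorem for pulsating fronts that needs no hypothesis on the limiting states.

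## 1. Introduction

### 1.1 Setting

Consider
$$u_t=u_{xx}+f(x,u),\qquad t>0,\ x\in\mathbb R, \tag{E}$$
where $f\in C^1(\mathbb R^2)$ is $L$-periodic in $x$ and $f(x,0)=0$. Let $p>0$ be an $L$-periodic steady state. Initial data are always measurable and satisfy $0\le u_0\le p$. A solution *invades* if $u(t,\cdot)\to p$ locally uniformly as $t\to\infty$. The hypothesis of [DGM] is:

**(A)** Some continuous, compactly supported datum $g$ with $0\le g<p$ gives an invading solution.

A *pulsating front* of speed $c\ne0$ between periodic steady states $q_+>q_-$ is an entire solution $U(t,x)=\Phi(x-ct,x)$, where $\Phi(z,x)$ is periodic in $x$ and $\Phi(\mp\infty,\cdot)=q_\pm$ uniformly. It is *monotone* if $\partial_z\Phi<0$.

A *terrace* consists of periodic steady states $p=p_0>\dots>p_N=0$ and pulsating fronts $\Phi_k$ between $p_{k-1}$ and $p_k$, with speeds $c_1\le\dots\le c_N$. It is *minimal* if its states occur in every terrace and each of its fronts is the steepest one between its two states [DGM, GM]. For $\xi\in\mathbb R^N$ put
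$$\mathcal T[\xi](x)=\sum_{k=1}^N\big(\Phi_k(x-\xi_k,x)-p_k(x)\big).$$
We say that $u$ *converges to the terrace on $J\subset\mathbb R$ with positions $Y(t)\in\mathbb R^N$* if, as $t\to\infty$,
$$\frac{Y_k(t)}t\to c_k,\qquad Y_{k+1}(t)-Y_k(t)\to\infty,\qquad \|u(t,\cdot)-\mathcal T[Y(t)]\|_{L^\infty(J)}\to0 .$$
Throughout, $h$ denotes the solution with datum $p\,\mathbf 1_{(-\infty,0]}$.

### 1.2 Previous results

We use the following theorem.

**Theorem 0** ([DGM, Theorems 1.10, 1.11 and Lemma 3.1]; [GM, Theorem 1.11]). *Under (A) there is a minimal terrace, unique up to shifts of its fronts. Its fronts are monotone and $c_1>0$. The solution $h$ converges to it on $\mathbb R$, with some positions $X(t)$.*

The best convergence results known to me beyond Heaviside data are these.

- Giletti and Matano [GM, Theorem 1.11] allow any minimal terrace with nonzero speeds. Their data must approach $p$ at $-\infty$ and $0$ at $+\infty$, and must be *steeper than every front and every state of the terrace*. This includes Heaviside data and excludes compactly supported data.
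- Giletti and Rossi [GR] treat general data in any dimension, when $0$ and $p$ are linearly stable and all periodic steady states are linearly stable or linearly unstable. They obtain the spreading speeds and the plateaus. Convergence of the profiles is left open in the remark after their Theorem 2.2.
- For non-steep data in periodic media, convergence is known for a single front with special structure, such as KPP [Gi, HNRR], bistable [DHZ] or pushed monostable [Gu].
- For nonlinearities independent of $x$, general front-like data are treated by Poláčik [P1], and by Ding and Matano [DM] in the time-periodic case.

### 1.3 New results

For a periodic steady state $q$ and $\lambda\in\mathbb R$, let $\kappa_q(\lambda)$ be the principal eigenvalue defined by
$$\big(\partial_{xx}+f_u(x,q)\big)\big(e^{-\lambda x}\varphi_{q,\lambda}\big)=\kappa_q(\lambda)\,e^{-\lambda x}\varphi_{q,\lambda},$$
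where $\varphi_{q,\lambda}>0$ is periodic with maximum $1$. It is standard that $\kappa_q$ is even, analytic, strictly convex and superlinear. Write $\kappa=\kappa_0$.

Assume (A). When $\kappa(0)\ge0$, let $\lambda_*$ be the smallest nonnegative root of
$$\kappa(\lambda)=c_N\lambda .$$
Such a root exists. This is clear if $\kappa(0)=0$. If $\kappa(0)>0$, then on $0\le u\le\max p$ the function $f$ dominates a logistic term $(f_u(x,0)-\varepsilon)u-M_\varepsilon u^2$, whose spreading speed is $\min_{\lambda>0}(\kappa(\lambda)-\varepsilon)/\lambda$ [W, BHN]. Hence $c_N\ge\min_{\lambda>0}\kappa(\lambda)/\lambda$.

We call the terrace *pulled* if $\kappa(\lambda)\ge c_N\lambda$ for all $\lambda\ge0$. A solution has an *admissible tail* if one of the following holds.

- **(D1)** $u_0(x)=0$ for all large $x$.
- **(D2)** $\kappa(0)<0$, and $\limsup_{x\to\infty}u(t,x)\to0$ as $t\to\infty$. The latter holds if $u_0(+\infty)=0$.
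- **(D3)** $\kappa(0)\ge0$, and $u_0=O(e^{-\lambda x})$ as $x\to\infty$ for some $\lambda>\lambda_*$. If the terrace is pulled, we also require $f(x,u)=f_u(x,0)u+O(u^{1+\alpha})$ as $u\downarrow 0$, uniformly in $x$, for some $\alpha>0$.

Condition (D1) places no restriction on $f$. Set $c_0=0$.

**Theorem 1.** *Assume (A), and let $u$ be an invading solution with an admissible tail.*

1. *There is a bounded function $\theta(t)\in\mathbb R^N$ such that*
$$\|u(t,\cdot)-\mathcal T[X(t)+\theta(t)]\|_{L^\infty(0,\infty)}\to0 .$$
2. *If $c_{k-1}<c_k$, then $\theta_k(t)$ has a limit. In particular, $\theta$ can be taken constant when the speeds are distinct.*
3. *Suppose $\limsup_{x\to-\infty}(p(x)-u(t,x))\to0$ as $t\to\infty$, for instance because $u_0-p\to0$ at $-\infty$. Then invasion is automatic, and the convergence is uniform on $\mathbb R$.*

The reflected equation also satisfies (A). So **under (A) alone, every invading solution with compactly supported datum converges, uniformly on $\mathbb R$, to a pair of minimal terraces moving in opposite directions.** This is the result anticipated in [DGM, §1.2].

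The drift $X_k(t)-c_kt$ can be unbounded. Theorem 1 shows that, up to $O(1)$, it does not depend on the datum. Section 7 shows that the threshold $\lambda_*$ is sharp, and that the hypotheses on $u$ are necessary when $\kappa(0)<0$.

The next theorem removes the steepness condition of [GM], for speeds of either sign.

**Theorem 2.** *Do not assume (A). Suppose a solution $v$ converges on $\mathbb R$, with positions $Y(t)$, to a terrace of monotone fronts with nonzero speeds. If $v_0(\cdot+nL)\le u_0\le v_0(\cdot-nL)$ for some $n\in\mathbb N$, then $u$ converges to the same terrace on $\mathbb R$, with positions $Y(t)+O(1)$.*

*In particular, a minimal terrace with nonzero speeds attracts every solution whose datum equals $p$ near $-\infty$ and $0$ near $+\infty$.*

Both theorems rest on a rigidity statement, which holds in every dimension.

**Theorem 3.** *Let $f\in C^1(\mathbb R^d\times\mathbb R)$ be $L\mathbb Z^d$-periodic in $x$, and let $\mathbf n$ be a unit vector. Let $U=\Phi(x\cdot\mathbf n-ct,x)$, with $c\neq0$, be a monotone pulsating front of $u_t=\Delta u+f(x,u)$. Then every entire solution lying between two time shifts of $U$ is a time shift of $U$.*

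Statements of this type were known under conditions on the limiting states, such as weak stability or KPP structure [BH1, BH2, HNRR].

**Method and scope.** Combining a trapping estimate with a Liouville theorem is a known strategy [BH1, HNRR, P2]. Here the positions $X_k(t)$ are unknown, so we build the barriers on $h$ rather than on the fronts. They are weighted barriers in the style of Fife–McLeod [FM] and Rothe [R]. The proof of Theorem 3 adapts the Choquet–Deny argument for bounded harmonic functions [CD].

We do not treat zero speeds. When $c_{k-1}=c_k$, we prove that $\theta_k$ is bounded but not that it converges. Some borderline tails covered in special cases by [Gi, P1] lie outside (D1)–(D3).

## 2. Proof of Theorem 3

In this section $\kappa_q$ is defined with $\Delta$ and $e^{-\lambda x\cdot\mathbf n}$. It is again even and analytic. The following lemma replaces all nondegeneracy assumptions.

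**Lemma 4.** *Let $q$ be the upper state of a monotone pulsating front $U$ of positive speed. For every $\gamma>0$ there is $\lambda>0$ with $\kappa_q(\lambda)<\gamma\lambda$.*

*Proof.* Since $\kappa_q'(0)=0$, it suffices to show $\kappa_q(0)\le0$. Suppose $\kappa_q(0)>0$. Testing the Rayleigh quotient with a slowly varying cutoff of $\varphi_{q,0}$ shows that, on a large ball $B$, the principal Dirichlet eigenvalue $\nu$ of $\Delta+f_u(x,q)$ is positive. Let $\zeta>0$ be its eigenfunction.

The function $v=q-U$ is positive and tends to $0$ uniformly on $B$ as $t\to\infty$. For large $t$, Green's formula gives
$$\frac d{dt}\int_Bv\zeta\ \ge\ \frac\nu2\int_Bv\zeta>0,$$
a contradiction. ∎

The substitution $u\mapsto-u(t,-x)$ reduces Theorem 3 to the case $c>0$. Write $P=(t,x)$, $\mathbf i=(1,0)$ and $z=x\cdot\mathbf n-ct$. Let $w$ be an entire solution with
$$U(P-A\mathbf i)\le w(P)\le U(P+A\mathbf i). \tag{1}$$
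Both $U$ and $z$ are invariant under the lattice $\Gamma=\{(y\cdot\mathbf n/c,\,y):y\in L\mathbb Z^d\}$. Every slab $\{z_1\le z\le z_0\}$ is compact modulo $\Gamma$.

**Step 0: Harnack estimates.** Let $D\ge0$ be an entire solution of $D_t=\Delta D+bD$ with $b$ bounded. For every compact $K\subset\{t<0\}$, the parabolic Harnack inequality gives
$$D(P+Q)\le C_KD(P)\qquad\text{for all }P\text{ and all }Q\in K. \tag{2}$$
If $D$ is $\Gamma$-invariant, then (2) holds for *every* compact $K$, because a lattice vector translates $K$ into $\{t<0\}$.

This applies to $G=U_t>0$. Hence, for $a<a'$ in any fixed bounded interval,
$$C^{-1}(a'-a)G(P)\le U(P+a'\mathbf i)-U(P+a\mathbf i)\le C(a'-a)G(P). \tag{3}$$
We also have
$$|w_t|\le CG. \tag{4}$$
Indeed, by (1)–(3), $|w-U|+U_t\le CG(P)$ on the ball of radius $2$ about $P$. Interior estimates for the linear equation solved by $w-U$ then bound the $L^2$ norm of $w_t$ on the ball of radius $1$ by $CG(P)$. Since $w_t$ is a weak solution of the linearized equation, local boundedness gives (4).

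**Step 1: $w$ is $\Gamma$-invariant.** Fix $\omega\in\Gamma$. Let $\sigma\ge0$ be the least number such that
$$w(P+s\mathbf i)\ge w(P+\omega)\qquad\text{for all }P\text{ and all }s\ge\sigma .$$
By (1), $\sigma\le2A$. Suppose $\sigma>0$, and set
$$D(P)=w(P+\sigma\mathbf i)-w(P+\omega)\ge0.$$
If $\inf D/G$ were positive, (4) would allow us to decrease $\sigma$. So $D(P_n)/G(P_n)\to0$ for some sequence $P_n$.

Put $V=\sigma\mathbf i-\omega$, so that $w(P+V)-w(P)=D(P-\omega)$. Fix an integer $m$ with $m\sigma\ge2A+1$. Then fix $M$ so large that the vectors $-M\mathbf i+jV-\omega$, $0\le j<m$, all lie in $\{t<0\}$. With $Q_n=P_n-M\mathbf i$, inequality (2) gives
$$w(Q_n+mV)-w(Q_n)=\sum_{j=0}^{m-1}D(Q_n+jV-\omega)\le CD(P_n).$$
On the other hand, (1), the invariance of $U$ and Step 0 give
$$w(Q_n+mV)-w(Q_n)\ge U\big(Q_n+(m\sigma-A)\mathbf i\big)-U(Q_n+A\mathbf i)\ge C^{-1}G(P_n).$$
The constants do not depend on $n$, so this is a contradiction. Thus $\sigma=0$ and $w\ge w(\cdot+\omega)$. Replacing $\omega$ by $-\omega$ gives equality.

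Define $\vartheta(P)\in[-A,A]$ by $w(P)=U(P+\vartheta(P)\mathbf i)$. This function is continuous and $\Gamma$-invariant.

**Step 2: a maximum principle behind the front.** We claim that, for every $z_0$,
$$\sup_{z\le z_0}\vartheta=\max_{z=z_0}\vartheta,\qquad \inf_{z\le z_0}\vartheta=\min_{z=z_0}\vartheta. \tag{5}$$
We prove the first identity. The second follows by reversing signs.

Let $q$ be the upper state of $U$. By Lemma 4, choose $\lambda>0$ with $\kappa_q(\lambda)<c\lambda$, and put $\psi=e^{-\lambda z}\varphi_{q,\lambda}(x)$. For $|s|\le A$, the function $D=w-U(\cdot+s\mathbf i)$ solves $D_t=\Delta D+bD$, where $b-f_u(x,q)\to0$ uniformly as $z\to-\infty$. So there is $z_1$, independent of $s$, such that
$$\psi_t-\Delta\psi-b\psi>0\qquad\text{on }\{z\le z_1\}.$$

First let $z_0\le z_1$ and $s=\max_{z=z_0}\vartheta$. The quotient $D/\psi$ is invariant, is nonpositive on $\{z=z_0\}$, and tends to $0$ as $z\to-\infty$. If it were positive somewhere in $\{z<z_0\}$, it would attain a maximum $a>0$ there. The strict supersolution $a\psi-D\ge0$ would then vanish at an interior point, which is impossible. This proves the claim for $z_0\le z_1$.

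Now let $z_0>z_1$. By the first case, $s=\sup_{z\le z_0}\vartheta$ is attained in the slab $\{z_1\le z\le z_0\}$. Suppose it is attained at a point with $z<z_0$. By the strong maximum principle, $w=U(\cdot+s\mathbf i)$ on the time slice of $\{z\le z_0\}$ through that point. So $s$ is also attained on $\{z=z_0\}$.

**Step 3: $\vartheta$ is constant.** Let $\vartheta^+=\sup\vartheta$ and $\vartheta^-=\inf\vartheta$. The function $D=U(\cdot+\vartheta^+\mathbf i)-w$ is nonnegative and invariant. By (3), $D/G$ is comparable to $\vartheta^+-\vartheta$. Applying Step 0 to $D$ and $G$ gives
$$\max_{z=z_0}(\vartheta^+-\vartheta)\le C\min_{z=z_0}(\vartheta^+-\vartheta),$$
with $C$ independent of $z_0$.

Given $\varepsilon>0$, we therefore have $\vartheta\ge\vartheta^+-\varepsilon$ on some hyperplane $\{z=z_0\}$. By (5), this holds on all of $\{z\le z_0\}$. In the same way, $\vartheta\le\vartheta^-+\varepsilon$ on some half-space $\{z\le z_0'\}$. The two half-spaces intersect, so $\vartheta^+-\vartheta^-\le2\varepsilon$. Hence $\vartheta$ is constant. ∎

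## 3. From trapping to convergence

From now on $d=1$. In this section the terrace has monotone fronts and nonzero speeds. For $B\in\mathbb R$, the vector $\xi+B$ is obtained by adding $B$ to each component of $\xi$. We use the following immediate facts without comment.

- $0<\mathcal T[\xi]<p$, and $\mathcal T[\xi]$ is increasing and uniformly Lipschitz in each $\xi_k$.
- $\mathcal T[\xi](x+L)=\mathcal T[\xi-L](x)$.
- As the gaps $\xi_{j+1}-\xi_j$ diverge, $\mathcal T[\xi](x)=\Phi_k(x-\xi_k,x)+o(1)$ for bounded $x-\xi_k$.
- For ordered $\xi$ and large $R$, $\mathcal T[\xi]$ is uniformly close to $p_k$ on $[\xi_k+R,\xi_{k+1}-R]$. Here $\xi_0=-\infty$ and $\xi_{N+1}=\infty$.

**Lemma 5.** *Suppose $v$ converges to the terrace on $\mathbb R$ with positions $Y$. After changing $Y$ by $o(1)$, we may assume that $Y$ is smooth and $Y_k'\to c_k$.*

*Proof.* Let $t_n\to\infty$ and $r_n\to r$ in $[0,1]$. Along a subsequence, $Y_k(t_n)-j_nL\to b$ for some integers $j_n$. Then $v(t_n,x+j_nL)\to\Phi_k(x-b,x)$ locally uniformly. By continuous dependence,
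$$v(t_n+r_n,x+j_nL)\to\Phi_k(x-b-c_kr,x).$$
Let $b'\in[-\infty,\infty]$ be a limit point of $Y_k(t_n+r_n)-j_nL$. The limit above would be at least $p_{k-1}$ if $b'=\infty$, and at most $p_k$ if $b'=-\infty$. So $b'$ is finite, the limit equals $\Phi_k(x-b',x)$, and $b'=b+c_kr$.

Thus $Y_k(t+r)-Y_k(t)\to c_kr$ uniformly for $r\in[0,1]$. Now interpolate $Y$ linearly between integer times and mollify. ∎

**Proposition 6.** *Let $Y_k'\to c_k$ and $Y_{k+1}-Y_k\to\infty$. Let $J=\mathbb R$, or let $J=[0,\infty)$ and $c_1>0$. Suppose a solution $u$ satisfies, uniformly on $J$,*
$$\mathcal T[Y(t)-B]-o(1)\le u(t,\cdot)\le\mathcal T[Y(t)+B]+o(1). \tag{6}$$
*Then $\|u(t,\cdot)-\mathcal T[Y(t)+\theta(t)]\|_{L^\infty(J)}\to0$ for some $\theta(t)\in[-B,B]^N$.*

*Proof.* Let $\theta(t)$ minimize this norm over $[-B,B]^N$. It suffices to show that every sequence $t_n\to\infty$ has a subsequence along which the minimum tends to $0$.

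Choose a subsequence and integers $j_{k,n}$ such that, for each $k$, $Y_k(t_n)-j_{k,n}L\to b_k$ and $u(t_n+t,x+j_{k,n}L)$ converges locally uniformly to an entire solution $w_k$. By (6),
$$\Phi_k(x-c_kt-b_k+B,x)\le w_k(t,x)\le\Phi_k(x-c_kt-b_k-B,x).$$
Theorem 3 gives $w_k=\Phi_k(x-c_kt-b_k-a_k,x)$ for some $|a_k|\le B$.

Hence, for every $R$, the difference $u(t_n,\cdot)-\mathcal T[Y(t_n)+a]$ tends to $0$ uniformly within distance $R$ of the points $Y_k(t_n)$. On the rest of $J$, its absolute value is at most
$$\mathcal T[Y(t_n)+B]-\mathcal T[Y(t_n)-B]+o(1),$$
which is uniformly small there when $R$ and $n$ are large. ∎

**Proof of Theorem 2.** By comparison, $v(t,\cdot+nL)\le u(t,\cdot)\le v(t,\cdot-nL)$. So (6) holds on $\mathbb R$ with $B=nL$, and Lemma 5 and Proposition 6 give the first assertion.

For the second, take $v=h$, which converges by [GM, Theorem 1.11]. It remains to note that each front $U$ of a minimal terrace is monotone. It is steeper than its own time shifts, so $U(t_1,x_1)=U(t_2,x_1)$ forces $U(t_1,\cdot)\equiv U(t_2,\cdot)$. Since the speed is nonzero, this gives $t_1=t_2$. Thus $U$ is monotone in time, and $U_t\ne0$ by the strong maximum principle. ∎

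## 4. The Heaviside solution

From now on we assume (A). By Lemma 5 we take $X$ smooth, with $X_k'\to c_k>0$. Put
$$\mathcal N[v]=v_t-v_{xx}-f(x,v).$$
Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$.

**Lemma 7.**

(a) *Let $v$ be any solution of (E) and let $t>0$. If $v(t,x_0)>h(t,x_0)$, then $v(t,\cdot)\ge h(t,\cdot)$ on $[x_0,\infty)$.*

(b) $\liminf_{t\to\infty}\inf_xh_t(t,x)\ge0$.

(c) *For every $R>0$ there is $m>0$ such that, for large $t$, we have $h_t\ge m$ wherever $\min_k|x-X_k(t)|\le R$, and $h_t\ge0$ for $x\ge X_1(t)-R$.*

*Proof.* The function $h(0,\cdot)-v(0,\cdot)$ is nonnegative for $x<0$ and nonpositive for $x>0$. By the zero-number principle [DGM, Lemma 2.4], the sign pattern of $h(t,\cdot)-v(t,\cdot)$ remains a subword of $[+\,-]$. This is (a). If $v_0$ is discontinuous, apply this to $v(\cdot+s,\cdot)$ and let $s\downarrow0$.

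The remainder $r=h-\mathcal T[X(t)]$ tends to $0$ uniformly. By parabolic estimates and $X_k'\to c_k$, its derivative $r_t$ is uniformly continuous in $t\ge1$, uniformly in $x$. Hence $r_t\to0$ uniformly, that is,
$$h_t(t,x)=\sum_kc_k\,\big|\partial_z\Phi_k(x-X_k(t),x)\big|+o(1).$$
This gives (b) and the first part of (c).

Finally, at $x_0=X_1(t)-R$ we have $h(t+s,x_0)>h(t,x_0)$ for small $s>0$. Applying (a) to $v=h(\cdot+s,\cdot)$ gives the second part of (c). ∎

## 5. The lower bound

The next lemma gives both the lower bound in (6) and the convergence of $\theta_k$.

**Lemma 8.** *Let $c_{k-1}<\gamma<c_k$ and $0<\eta\le1$. There are $\lambda,\beta,R_0>0$ such that the following holds for every $R\ge R_0$ and every sufficiently large $t_0$, depending on $R$. The ray*
$$\ell(t)=X_k(t_0)-R+\gamma(t-t_0),\qquad t\ge t_0,$$
*satisfies $\gamma t\le\ell(t)\le X_k(t)-R$. If a solution $v$ of (E) satisfies*
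$$v(t_0,\ell(t_0))>h(t_0,\ell(t_0)),\qquad v(t,\ell(t))\ge p_{k-1}(\ell(t))-\beta\quad(t\ge t_0), \tag{7}$$
*then, for some function $\tau(t)\in[t-\eta,t]$,*
$$v(t,x)\ge h(\tau(t),x)-e^{-\lambda(x-\ell(t))}\qquad(t\ge t_0,\ x\ge\ell(t)). \tag{8}$$

*Proof.* Let $q=p_{k-1}$. By Lemma 4, choose $\lambda>0$ with $2\varepsilon:=\gamma\lambda-\kappa_q(\lambda)>0$, and write $\varphi=\varphi_{q,\lambda}$. Choose $\delta\in(0,1)$ such that
$$|f_u(x,y)-f_u(x,q(x))|\le\varepsilon\qquad\text{whenever }|y-q(x)|\le2\delta. \tag{9}$$
Put $\beta=\frac12\delta\min\varphi$. By Theorem 0 and Lemma 7, there are $R_1,m>0$ such that, for large $t$ and all $s\in[t-1,t]$,

- $|h(s,x)-q(x)|\le\beta$ for $\gamma t\le x\le X_k(t)-R_1$;
- $h_t(s,x)\ge m$ for $-R_1\le x-X_k(t)\le1$;
- $h_t(s,x)\ge0$ for $x\ge X_k(t)+1$.

Define
$$E=\delta\,\chi(x-X_k(t))\,e^{-\lambda(x-\ell(t))}\varphi(x),\qquad \rho(t)=e^{-\lambda(X_k(t)-\ell(t))},$$
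$$\underline v=h(\tau(t),x)-E,\qquad \tau'=1-K\rho,\quad\tau(t_0)=t_0,$$
with $K$ chosen below. On $x\ge\ell(t)$ we have $0\le E\le\delta$. With $h$ and $h_t$ evaluated at $(\tau(t),x)$,
$$\mathcal N[\underline v]=-K\rho\,h_t+S,\qquad S=-E_t+E_{xx}+f(x,h)-f(x,h-E).$$
Where also $-R_1\le x-X_k(t)\le1$, we have $|S|\le C_1\rho$, with $C_1$ independent of $K$, $R$ and $t_0$. Set $K=C_1/m$.

For large $t_0$ we have $X_k(t_0)-R\ge\gamma t_0$, and $X_k'\ge(c_k+\gamma)/2$ on $[t_0,\infty)$. This gives the stated bounds on $\ell$, and also
$$0\le t-\tau(t)\le\frac{2Ke^{-\lambda R}}{\lambda(c_k-\gamma)}.$$
Choose $R_0\ge R_1$ so that the right side is at most $\eta$ for $R\ge R_0$.

We check that $\mathcal N[\underline v]\le0$ for $x\ge\ell(t)$.

- For $x\ge X_k(t)+1$, we have $S=0$ and $h_t\ge0$.
- For $-R_1\le x-X_k(t)\le1$, we have $\mathcal N[\underline v]\le(C_1-Km)\rho=0$.
- For $\ell(t)\le x\le X_k(t)-R_1$, we have $E_t-E_{xx}-f_u(x,q)E=2\varepsilon E$. By (9), $S\le-\varepsilon E\le-2\varepsilon\beta\rho$. So $\mathcal N[\underline v]\le-\rho\,(Kh_t+2\varepsilon\beta)\le0$ for large $t_0$, by Lemma 7(b).

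At time $t_0$, (7) and Lemma 7(a) give $\underline v\le h\le v$ on $[\ell(t_0),\infty)$. On the ray, $\underline v\le q+\beta-2\beta\le v$. The comparison principle yields (8). ∎

**Proposition 9.** *If $u$ invades, then for some $B$ we have $u(t,\cdot)\ge\mathcal T[X(t)-B]-o(1)$ uniformly on $[0,\infty)$.*

*Proof.* We first show, as in [DGM, Lemma 2.9], that for some $\gamma_0>0$,
$$\sup_{0\le x\le\gamma_0t}|u(t,x)-p(x)|\to0. \tag{10}$$
Let $u_g$ be the solution given by (A). Choose $T>0$ and $t_1$ with $u_g(T,\cdot)\ge\max\{g,g(\cdot-L)\}$ and $u(t_1,\cdot)\ge g$. By induction, $u(t_1+nT,\cdot)\ge g(\cdot-jL)$ for $0\le j\le n$.

Put $\gamma_0=L/(2T)$. For $0\le x\le\gamma_0t$, take $n=\lfloor t/(2T)\rfloor$ and $j=\lfloor x/L\rfloor\le n$. Then $u(t,x)\ge u_g(t-t_1-nT,\,x-jL)$ for large $t$, which proves (10).

Now apply Lemma 8 with $k=1$, $\eta=1$ and $0<\gamma<\min\{\gamma_0,c_1\}$, and fix $R$ and $t_0$. Since $h(t_0,\cdot)<p$, (10) shows that $v=u(\cdot+s,\cdot)$ satisfies (7) for large $s$. Fix such an $s$. Then (8) gives
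$$u(t+s,x)\ge\mathcal T[X(\tau(t))](x)-o(1)\qquad\text{uniformly for }x\ge\gamma_0(t+s),$$
and $X(t+s)-X(\tau(t))$ is bounded. On $0\le x\le\gamma_0(t+s)$, use (10) and $\mathcal T<p$. ∎

## 6. The upper bound

**Lemma 10.** *Suppose either that $\lambda>0$ and $u_0=O(e^{-\lambda x})$, or that $\lambda=0$ and (D2) holds.*

(i) *If $\kappa(\lambda)<c_N\lambda$, then for some $B$ we have $u(t,\cdot)\le\mathcal T[X(t)+B]+o(1)$ uniformly on $\mathbb R$.*

(ii) *If $\lambda>0$ and $\kappa(\lambda)=c_N\lambda$, then $\sup_{x\ge\gamma t}u(t,x)\to0$ for every $\gamma>c_N$.*

*Proof.* Let $\eta=0$ in case (i), and let $\eta\in(0,1]$ be arbitrary in case (ii). Using Lemma 4, choose $\nu,\varepsilon>0$ with
$$4\varepsilon\le c_1\nu-\kappa_p(\nu),\qquad4\varepsilon\le(1+\eta)c_N\lambda-\kappa(\lambda).$$
Choose $\delta>0$ so that (9) holds for both $q=0$ and $q=p$. Choose $R_1\ge1$ such that, for large $s$, we have $h(s,x)\ge p(x)-\delta$ for $x\le X_1(s)-R_1$, and $h(s,x)\le\delta$ for $x\ge X_N(s)+R_1$. Let $m$ be given by Lemma 7(c) with $R=R_1$.

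Set $r(t)=e^{-\varepsilon t}$ in case (i), and $r\equiv\eta$ in case (ii). Let $\tau'=1+r$ and $\tau(0)=t_0$, so that $1+\eta\le\tau'\le2$. Define
$$W(s,x)=\chi(x-X_1(s))\,e^{-\nu(x-X_1(s))}\varphi_{p,\nu}(x)+\big(1-\chi(x-X_N(s))\big)\,e^{-\lambda(x-X_N(s))}\varphi_{0,\lambda}(x),$$
$$E=a\,r(t)\,W(\tau(t),x),\qquad\overline v=h(\tau(t),x)+E .$$
We choose first $a\in(0,\delta]$ small and then $t_0$ large. With $h$ and $h_t$ evaluated at $(\tau(t),x)$,
$$\mathcal N[\overline v]=r\,h_t+S,\qquad S=E_t-E_{xx}-f(x,h+E)+f(x,h).$$
We claim that $\mathcal N[\overline v]\ge0$ wherever $\overline v\le p$. There are four regions.

- *Within distance $R_1$ of $X_1(\tau)$ or $X_N(\tau)$.* Here $h_t\ge m$ and $|S|\le C_1ar$, with $C_1$ independent of $a$ and $t_0$. Take $a\le m/C_1$.
- *For $X_1(\tau)+R_1\le x\le X_N(\tau)-R_1$.* Here $S=0$ and $h_t\ge0$.
- *For $x\le X_1(\tau)-R_1$.* For large $t_0$,
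$$E_t-E_{xx}-f_u(x,p)E=\Big(\frac{r'}r+\nu X_1'(\tau)\tau'-\kappa_p(\nu)\Big)E\ge2\varepsilon E .$$
Since $p-\delta\le h\le h+E\le p$, we get $S\ge\varepsilon E\ge\varepsilon ar\min\varphi_{p,\nu}$. Lemma 7(b) gives the claim for large $t_0$.
- *For $x\ge X_N(\tau)+R_1$.* In the same way, $E_t-E_{xx}-f_u(x,0)E\ge2\varepsilon E$. Since $h+E\le2\delta$, we get $S\ge0$. Also $h_t\ge0$.

The function $\overline v(0,\cdot)$ is continuous and positive. It exceeds $p$ near $-\infty$, and is at least a positive multiple of $e^{-\lambda x}$ near $+\infty$. So there are $t_1\ge0$ and $n\in\mathbb N$ with $u(t_1,\cdot+nL)\le\overline v(0,\cdot)$. (Take $t_1=0$ if $\lambda>0$, and use (D2) if $\lambda=0$.)

Since $u\le p$, comparison needs the differential inequality only where $\overline v\le p$. Therefore
$$u(t+t_1,x+nL)\le\min\{p(x),\overline v(t,x)\}\qquad(t\ge0).$$

In case (i), $\tau(t)-t$ is bounded. For each $R$, $E\to0$ uniformly on $x\ge X_1(\tau)-R$. On the complement, $p-h(\tau,\cdot)$ is small when $R$ and $t$ are large. So $u(t+t_1,x+nL)\le h(\tau(t),x)+o(1)$ uniformly, which proves (i).

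In case (ii), $X_N(\tau(t))/t\to(1+\eta)c_N$. So $\overline v\to0$ uniformly on $x\ge\gamma t$ whenever $\gamma>(1+\eta)c_N$. Since $\eta$ is arbitrary, (ii) follows. ∎

**Proposition 11.** *If $u$ has an admissible tail, then for some $B$ we have $u(t,\cdot)\le\mathcal T[X(t)+B]+o(1)$ uniformly on $\mathbb R$.*

*Proof.* Under (D1), $u(t,x)\le h(t,x-nL)$ for some $n$. Under (D2), apply Lemma 10(i) with $\lambda=0$. Under (D3), if the terrace is not pulled, convexity gives $\kappa(\lambda)<c_N\lambda$ for $\lambda$ slightly larger than $\lambda_*$. So Lemma 10(i) applies after decreasing $\lambda$.

There remains (D3) for a pulled terrace. Here we compare exponential moments of $u$ and $h$, and then use Lemma 7(a) to obtain a pointwise comparison.

Write $c=c_N$. Since $\kappa'(0)=0$ and $\kappa$ is strictly convex, $\lambda_*$ is positive and is the only root of $\kappa(\lambda)=c\lambda$. Fix $\mu\in(\lambda_*,\lambda)$, and then $\gamma$ with $c<\gamma<\kappa(\mu)/\mu$.

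**Step 1: exponential smallness ahead of the terrace.** We show that, for some $\varepsilon>0$,
$$u(t,x)+h(t,x)\le Ce^{-\varepsilon t}\qquad\text{for }x\ge\gamma t. \tag{11}$$
Since $f(x,u)\le Cu$, we have $u\le Ce^{-\lambda x+Ct}$. Take $\gamma'\in(c,\gamma)$. By Lemma 10(ii) with exponent $\lambda_*$, there is $t_1$ such that
$$f(x,u)\le\big(f_u(x,0)+\lambda_*(\gamma'-c)\big)u\qquad\text{for }t\ge t_1,\ x\ge\gamma't .$$
The function $e^{-\lambda_*(x-\gamma't)}\varphi_{0,\lambda_*}$ solves the corresponding linear equation. A multiple of it dominates $u$ on the parabolic boundary of this region, and hence inside it. The same argument applies to $h$. This proves (11).

**Step 2: an upper bound for a moment of $u$.** For $\nu>0$, the function
$$\Psi_\nu(t,x)=e^{\nu x-\kappa(\nu)t}\varphi_{0,-\nu}(x)$$
solves the adjoint equation $\Psi_t+\Psi_{xx}+f_u(x,0)\Psi=0$. Put $M(t)=\int u\Psi_\mu\,dx$. Since $0<\mu<\lambda$, the integrand decays exponentially at both ends, locally uniformly in $t$. This justifies integration by parts.

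Using (D3), and splitting the integral at $x=\gamma t$, we get
$$M'=\int\big(f(x,u)-f_u(x,0)u\big)\Psi_\mu\,dx\le Ce^{-\alpha\varepsilon t}M+Ce^{-(\kappa(\mu)-\mu\gamma)t}.$$
By Gronwall's inequality, $M$ is bounded.

**Step 3: a lower bound for the same moment of $h$.** Put $\Psi=\max\{\Psi_\mu-\Psi_{\lambda_*},0\}$. By Kato's inequality, $\Psi_t+\Psi_{xx}+f_u(x,0)\Psi\ge0$ in the sense of distributions. The support of $\Psi(t,\cdot)$ lies in $\{x\ge\gamma_1t-C\}$, where
$$\gamma_1=\frac{\kappa(\mu)-c\lambda_*}{\mu-\lambda_*}=c+\frac{\kappa(\mu)-c\mu}{\mu-\lambda_*}>\frac{\kappa(\mu)}\mu>\gamma .$$
So for $t$ larger than some $t_2>0$, the support lies in $\{x\ge\gamma t\}$. By (11), the positive function $I(t)=\int h\Psi\,dx$ then satisfies
$$I'\ge\int\big(f(x,h)-f_u(x,0)h\big)\Psi\,dx\ge-Ce^{-\alpha\varepsilon t}I .$$
Hence there is $I_0>0$ such that
$$\int_{\gamma t}^\infty h\Psi_\mu\,dx\ge I(t)\ge I_0\qquad(t\ge t_2).$$

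**Step 4: pointwise comparison.** Let $v(t,x)=u(t,x+nL)$. For large $n$ and all $t$,
$$\int v\Psi_\mu\,dx=e^{-\mu nL}M(t)<I_0 .$$
So for each $t\ge t_2$ there is $y\ge\gamma t$ with $v(t,y)<h(t,y)$. Lemma 7(a) then forces $v(t,x)\le h(t,x)$ for all $x\le\gamma t$. For $x\ge\gamma t$, $v\to0$ uniformly by (11). Thus $v\le h+o(1)$ uniformly on $\mathbb R$, which proves the proposition. ∎

## 7. Proof of Theorem 1, a consequence, and sharpness

**Proof of Theorem 1.** *Part 1.* Propositions 9 and 11 give (6) on $[0,\infty)$ with $Y=X$. Apply Proposition 6.

*Part 2.* Let $c_{k-1}<c_k$ and $\bar\theta=\limsup_{t\to\infty}\theta_k(t)$. Replacing $u(t,x)$ by $u(t,x+nL)$ subtracts $nL$ from $\theta$, so we may assume $\bar\theta<0$. Take any $s>-\bar\theta/c_k>0$. Then $v=u(\cdot+s,\cdot)$ is a solution of (E), and
$$v(t,\cdot)=\mathcal T[X(t)+\tilde\theta(t)]+o(1)\ \text{ on }[0,\infty),\qquad\tilde\theta_j(t)=\theta_j(t+s)+c_js .$$
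In particular, $\limsup\tilde\theta_k>0$.

Fix $\gamma\in(c_{k-1},c_k)$ and $\eta\in(0,1]$, and let $\beta,R_0$ be given by Lemma 8. Choose $R\ge R_0$ so that, for all large $t$, we have $v\ge p_{k-1}-\beta$ on $[0,X_k(t)-R]$. Then the second condition in (7) holds for all large $t_0$.

Since $\limsup\tilde\theta_k>0$ and $\partial_z\Phi_k<0$, there are arbitrarily large $t_0$ with
$$v(t_0,X_k(t_0)-R)>h(t_0,X_k(t_0)-R).$$
So Lemma 8 applies. Evaluating (8) at $x=X_k(t)$ gives
$$\Phi_k\big(-\tilde\theta_k(t),X_k(t)\big)\ge\Phi_k\big(c_k\eta,X_k(t)\big)-o(1).$$
Therefore
$$\liminf\theta_k+c_ks=\liminf\tilde\theta_k\ge-c_k\eta .$$
Letting $\eta\downarrow0$ and $s\downarrow-\bar\theta/c_k$ gives $\liminf\theta_k\ge\bar\theta$.

*Part 3.* Since $\inf(p-g)>0$, the hypothesis gives a time $t_1$ with $u(t_1,\cdot)\ge g(\cdot+jL)$ for all large $j$. By (A) and comparison, $u$ invades, and $u\to p$ uniformly on $(-\infty,0]$. Also $\mathcal T[X(t)+\theta(t)]\to p$ uniformly there. ∎

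For a single front that is not pulled, there is no drift at all. The next statement includes degenerate monostable equations, for which $\kappa(0)=0$.

**Corollary 12.** *In Theorem 1, suppose $N=1$. Then $\|u(t,\cdot)-h(t+s,\cdot)\|_{L^\infty(0,\infty)}\to0$ for some constant $s$. If the terrace is not pulled, the same holds with $h$ replaced by the front $U(t,x)=\Phi_1(x-c_1t,x)$.*

*Proof.* The first assertion follows from parts 1 and 2 of Theorem 1, with $s=\lim\theta_1/c_1$.

For the second, we show that $U$ itself has an admissible tail. If $\kappa(0)<0$, it satisfies (D2). Otherwise choose $\lambda>\lambda_*$ with $\kappa(\lambda)<c_1\lambda$. For large $R$ and $t$, the function $e^{-\lambda(x-X_1(t))}\varphi_{0,\lambda}$ is a supersolution of the linear equation $w_t=w_{xx}+(f(x,h)/h)w$ on $x\ge X_1(t)+R$. So $h\le Ce^{-\lambda(x-X_1(t))}$ there. Theorem 0 then gives $\Phi_1(z,x)\le Ce^{-\lambda z}$ for $z\ge R$, so $U$ satisfies (D3).

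Applying Theorem 1 to $U$ shows that $X_1(t)-c_1t$ converges, which proves the assertion. ∎

**Proposition 13 (sharpness).** *Assume (A).*

(a) *If $\kappa(0)<0$, a solution converges to the minimal terrace on $[0,\infty)$ if and only if it invades and satisfies (D2).*

(b) *Let $\kappa(0)>0$ and $0<\lambda<\lambda_*$. If $\liminf_{x\to\infty}e^{\lambda x}u_0(x)>0$, then $u$ does not converge to the minimal terrace on $[0,\infty)$.*

*Proof.* (a) Sufficiency is Theorem 1. Conversely, uniform convergence on $[0,\infty)$ implies (D2). It also puts $u(t,\cdot)$ above some translate $g(\cdot-jL)$ for large $t$, so $u$ invades.

(b) Choose $\gamma\in(c_N,\kappa(\lambda)/\lambda)$, and put $\varepsilon=\kappa(\lambda)-\gamma\lambda>0$ and $z=x-\gamma t$. For $B>0$, the function
$$F=e^{-\lambda z}\varphi_{0,\lambda}-Be^{-\lambda_*z}\varphi_{0,\lambda_*}$$
satisfies $F_t\le F_{xx}+(f_u(x,0)-\varepsilon)F$. Take $B$ large and then $a>0$ small. Then $a\max\{F,0\}$ is a subsolution of (E) that lies below $u_0$ at $t=0$. Hence $\inf_{t>0}u(t,\gamma t+z_0)>0$ for large $z_0$. Since $\gamma>c_N$, this rules out convergence. ∎

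Finally, Theorem 1 fails in general at the endpoint $\lambda=\lambda_*$. For $f=u(1-u)$ we have $\lambda_*=1$. By [B], the datum $\min\{1,e^{-x}\}$ produces a front at $2t-\frac12\log t+O(1)$, whereas $X_1(t)=2t-\frac32\log t+O(1)$.
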